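# Regularization and solvability of nonlinear delay differential-algebraic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how often a square analytic system of delay differential-algebraic equations (DDAEs) has to be differentiated and shifted, and we prove that the resulting equation solves the original problem. Let $n$ be the number of unknowns and $\tau$ the largest delay. Either the system is unsolvable for generic inhomogeneities, or $n-1$ differentiations and shifts of at most $n\tau$ yield an explicit delay equation outside a proper analytic set of singular points. Both bounds are attained. Away from the singular points we establish existence, uniqueness, Lipschitz dependence and prolongation of solutions. No assumption is made on the index, the sparsity pattern, the type (retarded, neutral or advanced), or the commensurability of the delays.

**AMS(MOS) subject classification:** 34A09, 34K05, 34K32, 65L80

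## 1 Introduction

We consider DDAEs

$$F\big(t,x(t),\dot x(t),x(t-\tau_1),\dot x(t-\tau_1),\dots,x(t-\tau_q),\dot x(t-\tau_q)\big)=f(t),\qquad t\ge0, \tag{1.1}$$

with arbitrary delays $0<\tau_1<\dots<\tau_q=\tau$ and history

$$x(t)=\varphi(t),\qquad t\in[-\tau,0]. \tag{1.2}$$

The function $F\colon\mathbb R\times(D\times\mathbb R^n)^{q+1}\to\mathbb R^n$ is real analytic, $D\subseteq\mathbb R^n$ is open and connected, and $f$ and $\varphi$ are smooth. Such equations arise when constrained models interact with a time lag, for example in hybrid testing [19].

The method of steps treats the delayed terms as data. For a DDAE it can fail even when the problem is uniquely solvable, because the information about $x(t)$ may be hidden in derivatives of the equations at later times. The equations must then be differentiated and shifted first. This raises two questions. How many differentiations and shifts are needed? Does a solution of the reformulated equation solve (1.1)?

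For linear systems these questions are studied in [5, 18] for constant coefficients and in [9, 10] for variable coefficients. The nonlinear theory covers special classes: Hessenberg systems of retarded or neutral type [3], non-advanced coupled systems [19], and systems whose constraints can be removed by bicausal changes of coordinates [6]. For general nonlinear DDAEs, Ahrens and Unger [1] extend the Pantelides algorithm [16]. They point out that its output can be wrong, and they leave open a validation comparable to Pryce's success check [17].

On the algebraic side, index bounds are known for generic differential-algebraic equations (DAEs) [7] and for quasi-regular difference equations [20]. For arbitrary polynomial differential-difference systems there is a computable elimination bound [12]. To our knowledge, neither sharp bounds nor an existence theorem were available for the general class (1.1).

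Our contributions are the following.

1. Theorem 3.2 is a dichotomy. Either arbitrarily small perturbations of any $f$ make (1.1) unsolvable, or one universal array, with $n-1$ differentiations and shifts up to $n\tau$, determines the solution. A single example attains both bounds (Section 4.1).
2. Each equation has an optimal shift, and all optimal shifts can be used simultaneously (Proposition 3.3). Algorithm 1 decides the dichotomy and finds these shifts from one Jacobian, whose size is polynomial in $n$ for fixed $q$.
3. Theorem 5.1 shows that, away from singular points, the explicit equation obtained from an array solves the original DDAE. The rank condition on the array is therefore a success check for any proposed set of shifts and differentiations.
4. Regular solutions are globally unique (Theorem 5.2) and can always be prolonged (Corollary 5.5). Corollary 5.6 gives an explicit test for the consistency of a history.

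Several tools are borrowed. Derivative arrays and the rank condition that we use go back to Campbell [4] (see also [11]), and arrays with shifts appear in [10]. The description of differentials by skew polynomials is standard in nonlinear control [14, 21], where it is also used for state elimination [2]. Elimination by counting monomials is familiar from [13]. The main new steps are the bound on the shifts (Lemma 3.1) and the passage from a rank condition to actual solutions (Section 5).

The singular set cannot be avoided. It occurs already for $a(x)\dot x=f$, and for special $f$ a solution may lie entirely in it. We make no claim about such solutions.

**Notation.** Smooth means $C^\infty$. A *trajectory* is a smooth map $x\colon\mathbb R\to D$, and $F[x](t)$ is the left-hand side of (1.1). A *solution on $[0,T]$* is a smooth function on $[-\tau,T]$ with $F[x]=f$ on $[0,T]$. The $l$th unit row vector is $e_l$.

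## 2 Preliminary Results

### 2.1 The linearization

Let $\Gamma\subset\mathbb R$ be the group generated by the delays. It is free abelian of finite rank. For $1\le l\le n$, $\gamma\in\Gamma$ and $j\ge0$, the *jet variable* $X_{l,\gamma,j}$ stands for $x_l^{(j)}(t+\gamma)$.

Let $\mathcal A$ be the ring of analytic functions of $t$ and finitely many jet variables. Here $(X_{l,\gamma,0})_l$ ranges over $D$, and all other variables range over $\mathbb R$. By connectedness, $\mathcal A$ has no zero divisors, so it has a field of fractions $K$. We write $a[x](t)$ for the value of $a\in\mathcal A$ along a trajectory $x$.

The total time derivative $\partial$ and the shifts $\sigma^\gamma\colon t\mapsto t+\gamma$ act on $K$ and commute. Let $\mathcal R$ be the ring of finite sums

$$\sum a_{\gamma,j}\,\sigma^\gamma\partial^j,\qquad a_{\gamma,j}\in K,$$

with composition as product. Along a trajectory, $a\sigma^\gamma\partial^j$ acts by $y\mapsto a[x](t)\,y^{(j)}(t+\gamma)$.

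The ring $\mathcal R$ is an iterated skew (Laurent) polynomial ring over a field. Hence it is a Noetherian domain and has a skew field of fractions $\mathbb F$, in which any finitely many elements have a common left denominator [15, Chapters 1–2]. The same holds if $\Gamma$ is replaced by a subgroup in the exponents.

The *degree* of an operator is the largest shift $\gamma$ that occurs in it, with $\deg 0=-\infty$. It extends to $\mathbb F$ and satisfies

$$\deg(ab)=\deg a+\deg b,\qquad \deg(a+b)\le\max(\deg a,\deg b).$$

The degree of a matrix is the largest degree of an entry. An operator of degree at most $0$ does not look into the future.

For $a\in\mathcal A$ put

$$da=\sum_{l,\gamma,j}\frac{\partial a}{\partial X_{l,\gamma,j}}\,\sigma^\gamma\partial^je_l\in\mathcal R^{1\times n}.$$

The *linearization* $P\in\mathcal R^{n\times n}$ has the rows $dF_1,\dots,dF_n$. Its entries have order at most one in $\partial$, and their shifts lie in $\{0,-\tau_1,\dots,-\tau_q\}$. Let $F_{i,\gamma,j}\in\mathcal A$ be the $i$th equation, shifted by $\gamma$ and differentiated $j$ times. The chain rule gives

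$$dF_{i,\gamma,j}=\sigma^\gamma\partial^j\,dF_i. \tag{2.1}$$

**Definition 2.1.** The DDAE (1.1) is *delay-regular* if $P$ is invertible over $\mathbb F$. Equivalently, $uP\neq0$ for every nonzero $u\in\mathcal R^{1\times n}$.

For constant coefficients and one delay, this is the determinant condition of [18].

### 2.2 Determining arrays

**Example 2.2.** Let $h$ be analytic and nonconstant, let $\alpha\ne\beta$ be positive, and consider

$$\dot x_1+\dot x_2+x_2(t-\alpha)=f_1,\qquad x_1+x_2-h(x_1(t-\beta))=f_2. \tag{2.2}$$

The sparsity pattern suggests differentiating the second equation once and shifting nothing. However,

$$f_1-\dot f_2=x_2(t-\alpha)+h'(x_1(t-\beta))\,\dot x_1(t-\beta) \tag{2.3}$$

contains only past values. This combination has to be shifted before it says anything about $x(t)$. ○

An *array* is a finite set $\mathcal I$ of triples $(i,\gamma,j)$ with $\gamma\ge0$. We write $\mathcal D=(F_{i,\gamma,j})_{(i,\gamma,j)\in\mathcal I}$, and $\kappa$ for the largest shift in $\mathcal I$.

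Fix *orders* $r_1,\dots,r_n\ge0$. Let $\mathcal J$ be the space of $t$ and all $X_{l,\gamma,j}$ with $j\le N$, where $\gamma$ is $0$ or a shift of a variable in $\mathcal D$. The integer $N$ is so large that $\mathcal J$ contains all variables of $\mathcal D$ and $N\ge\max r_l$. All these shifts lie in $[-\tau,\kappa]$. We split the coordinates of $\mathcal J$ into three groups:

- the *known* variables $z$, namely $t$, the $X_{l,\gamma,j}$ with $\gamma<0$, and the $X_{l,0,j}$ with $j<r_l$;
- the *targets* $w=(X_{l,0,r_l})_{l=1}^n$;
- the remaining variables $v$.

Put $M=[\,M_w\ \ M_v\,]=\partial\mathcal D/\partial(w,v)$.

**Definition 2.3.** The array is *determining* (with orders $r$) if

$$\operatorname{rank}_KM=n+\operatorname{rank}_KM_v. \tag{2.4}$$

Let $\varrho=\operatorname{rank}_KM$, and let $\Delta\in\mathcal A\setminus\{0\}$ be the sum of the squares of the $\varrho\times\varrho$ minors of $M$. A point of $\mathcal J$ is *regular* if $\Delta\neq0$ there, and *singular* otherwise. A trajectory is *regular on an interval* if $\Delta[x]$ has no zero in that interval.

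We call $Q\in\mathcal R^{n\times n}$ *explicit* if its $l$th row is $\partial^{r_l}e_l$ plus a $K$-linear combination of monomials $\sigma^\gamma\partial^je_k$ that belong to known variables. We call $U\in\mathcal R^{n\times n}$ *supported on* $\mathcal I$ if its $i$th column involves only monomials $\sigma^\gamma\partial^j$ with $(i,\gamma,j)\in\mathcal I$.

**Lemma 2.4.**

1. The array is determining if and only if $Q=UP$ is explicit for some $U$ supported on $\mathcal I$. In that case $U$ can be chosen such that $\Delta U$ has coefficients in $\mathcal A$.
2. An explicit $Q$ is invertible over $\mathbb F$, and $\deg Q^{-1}\le0$.
3. If the array is determining, then near each regular point there is an identity $w=g(z,\mathcal D)$ with $g$ analytic. The map $\Theta=(z,\mathcal D,w)$ has constant rank on the set of regular points.

*Proof.* 1. Condition (2.4) says that $ZM=[\,I\ \ 0\,]$ for some matrix $Z$ over $K$. By (2.1), this says that $UP$ is explicit, where the entries of $Z$ are the coefficients of $U$. We may take $Z=[\,I\ \ 0\,]M^+$, with $M^+$ the Moore–Penrose inverse. At points where $M$ has rank $\varrho$, the matrix $\Delta M^+$ is a fixed polynomial in the entries of $M$ [8].

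2. Let $Q_0$ be the part of $Q$ with shift $0$, and let $u_0$ be a nonzero row of differential operators. If the $l$th entry of $u_0$ has the largest order $m$, then the $l$th entry of $u_0Q_0$ has order $m+r_l$. Thus $u_0Q_0\ne0$. It follows that $\deg(uQ)=\deg u$ for all $u\in\mathcal R^{1\times n}$, so $Q$ is invertible. If $a^{-1}u$ is the $l$th row of $Q^{-1}$, then $uQ=ae_l$, and hence $\deg u=\deg a$.

3. On the set of regular points the map $(z,w,v)\mapsto(z,\mathcal D)$ has constant rank. By the formula for $Z$, the differential of $w$ vanishes on the kernel of the differential of this map. Both claims follow from the analytic rank theorem. ∎

In particular, a DDAE that has a determining array is delay-regular.

## 3 The Regularization of DDAEs

### 3.1 A bound on the shifts

We first bound how far one has to look ahead to obtain a relation that involves only the present and the past.

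**Lemma 3.1.** *Let (1.1) be delay-regular. If $u\in\mathcal R^{1\times n}$ and $\deg(uP)\le0$, then $\deg u\le n\tau$.*

*Proof.* Suppose that $s=\deg u>0$. We replace the real shifts by integer levels.

Approximate a basis of $\Gamma$ by rational numbers. This gives a surjective homomorphism $\pi\colon\Gamma\to\mathbb Z$ and a number $c>0$ such that $c\pi(\gamma)$ is as close to $\gamma$ as we wish on a given finite set. Choose $\pi$ strictly increasing on the finite set that consists of $0$, the $-\tau_i$, and the shifts in $u$ and $uP$.

Call $\pi(\gamma)$ the *level* of $\sigma^\gamma\partial^j$. The highest level in $u$ is $\pi(s)$. The levels in $uP$ are nonpositive, and those in $P$ lie in $[-\pi(\tau),0]$. Let $\mathcal R_0$ be the subring of operators of level $0$, and choose $\theta\in\Gamma$ with $\pi(\theta)=1$. Then $\mathcal R=\bigoplus_{m\in\mathbb Z}\mathcal R_0\sigma^{m\theta}$.

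For $m=0,\dots,\pi(s)-1$, let $u_m$ be the sum of the terms of positive level in $\sigma^{-m\theta}u$. The highest levels of the $u_m$ are distinct. Since $\mathcal R$ is a domain, the $u_m$ are left linearly independent over $\mathcal R_0$. By delay-regularity, so are the rows $u_mP$.

All levels in $u_mP$ are at least $1-\pi(\tau)$. They are also at most $0$, because

$$u_mP=\sigma^{-m\theta}uP-(\sigma^{-m\theta}u-u_m)P$$

and both terms on the right have only nonpositive levels. So the $u_mP$ lie in a free $\mathcal R_0$-module of rank $n\pi(\tau)$. As $\mathcal R_0$ has a skew field of fractions, we obtain $\pi(s)\le n\pi(\tau)$. Multiplying by $c$ and refining the approximation gives $s\le n\tau$. ∎

### 3.2 The universal array

Define

$$S=\Big\{\sum_{i=1}^qk_i\tau_i\ \Big|\ k_i\in\mathbb Z,\ |k_i|\le qn^2\Big\}\cap[0,n\tau],\qquad \mathcal I_n=\{1,\dots,n\}\times S\times\{0,\dots,n-1\}.$$

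For one delay, $S=\{0,\tau,\dots,n\tau\}$.

**Theorem 3.2.**

1. *If (1.1) is delay-regular, then $\mathcal I_n$ is determining for some orders $r_1,\dots,r_n\le n$.*
2. *Otherwise no array is determining, and there is $T_0>0$ with the following property. Every smooth $f$ has arbitrarily small polynomial perturbations for which (1.1) has no solution on $[0,T_0]$, whatever the history.*

*Proof.* 1. Put $m=qn^2$ and

$$B=\Big\{\sum k_i\tau_i\ \Big|\ k_i\in\{0,\dots,m-1\}\Big\},\qquad \widetilde B=B\cup\bigcup_{i=1}^q(B-\tau_i).$$

For each $i$, the set $B$ is a disjoint union of maximal arithmetic progressions with difference $\tau_i$, and each has at least $m$ elements. Each progression contributes one element to $(B-\tau_i)\setminus B$. Hence

$$|\widetilde B|\le(1+q/m)|B|=(1+n^{-2})|B|.$$

Fix $l$. Consider the rows $u\in\mathcal R^{1\times n}$ with shifts in $B$ and order at most $n-1$. They form a $K$-vector space of dimension $n^2|B|$. The row $uP$ has shifts in $\widetilde B$ and order at most $n$. Requiring all its entries except the $l$th to vanish imposes at most

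$$(n-1)(n+1)|\widetilde B|\le(n^2-n^{-2})|B|<n^2|B|$$

linear conditions. So there is $u\ne0$ with $uP=Le_l$ for some $L\in\mathcal R$. By delay-regularity, $L\ne0$.

Multiply $u$ from the left by $\sigma^{-\deg L}$ and by an element of $K$. We can thereby arrange that

$$L=\partial^{r_l}+(\text{lower derivatives with shift }0)+(\text{terms with negative shift}),\qquad r_l\le n.$$

The shifts of $u$ now lie in $B-\widetilde B$, and they are at most $n\tau$ by Lemma 3.1. Delete the terms of $u$ with negative shift. Since $\deg P\le0$, this changes only terms of $uP$ with negative shift. The remaining shifts of $u$ lie in $S$.

The rows obtained for $l=1,\dots,n$ form a matrix $U$ supported on $\mathcal I_n$ such that $UP$ is explicit. Lemma 2.4 completes the argument.

2. No array is determining, by Lemma 2.4. Choose $u\ne0$ with $uP=0$. After multiplication by a shift, all shifts of $u$ are nonnegative. Let $\mathcal I$ be the array formed by its monomials.

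By (2.1), the rows of the Jacobian of $\mathcal D$ with respect to all jet variables are dependent over $K$. Hence they are dependent at every point. By Sard's theorem, the values of $\mathcal D$ at $t=0$ form a null set in $\mathbb R^{\mathcal I}$.

Take $T_0>\kappa$. If there is a solution on $[0,T_0]$, then $(f_i^{(j)}(\gamma))_{(i,\gamma,j)\in\mathcal I}$ belongs to this null set. By Hermite interpolation, an arbitrarily small polynomial perturbation of $f$ moves this vector out of it. ∎

### 3.3 Optimal shifts

The universal array is usually larger than necessary. The shifts that are actually needed depend only on $P$.

**Proposition 3.3.** *Let (1.1) be delay-regular, and let $\kappa_i$ be the degree of the $i$th column of $P^{-1}$. Every determining array contains a triple $(i,\kappa_i,j)$ for each $i$. It remains determining if all triples $(i,\gamma,j)$ with $\gamma>\kappa_i$ are deleted. In particular, $\kappa_i\in S$.*

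*Proof.* Let $UP=Q$ as in Lemma 2.4. Then $U=QP^{-1}$ and $P^{-1}=Q^{-1}U$. Both $Q$ and $Q^{-1}$ have degree at most $0$, so the $i$th columns of $U$ and $P^{-1}$ have the same degree. Thus $U$ uses the shift $\kappa_i$ of equation $i$ and no larger one. The last claim follows from Theorem 3.2. ∎

### 3.4 The Algorithm

**Algorithm 1** (Regularization of a DDAE)

1. Choose a point of the jet space. At this point, evaluate the Jacobian of the array $\mathcal I_n$ with respect to the variables $X_{l,\gamma,j}$ with $\gamma\ge0$.
2. For each $l$, find the least $r_l\le n$ such that the unit row of $X_{l,0,r_l}$ is a combination of the rows of the Jacobian and the unit rows of the $X_{l,0,j}$ with $j<r_l$. If there is none for some $l$, report that (1.1) is not delay-regular.
3. For each $i$, find the least $\kappa_i\in S$ such that (2.4) still holds after the triples $(i,\gamma,j)$ with $\gamma>\kappa_i$ are deleted.
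4. Return $r$ and the array with all these triples deleted.

The algorithm compares the ranks of finitely many submatrices. For all points outside a proper analytic set, these ranks equal the ranks over $K$. The output is then correct by the proof of Theorem 3.2 and by Proposition 3.3. The Jacobian has at most $n^2(2qn^2+1)^q$ rows, and $n^2(n+1)$ rows for one delay.

**Remark 3.4.** Condition (2.4) can be tested for any array, including a small one proposed by a structural method. If it holds, then the results of Section 5 apply. If it fails for all orders, then the proposal does not determine $x(t)$ in the sense of Definition 2.3, and Algorithm 1 supplies an array that does, provided one exists. ◇

## 4 Examples

### 4.1 Sharpness of the bounds

Consider

$$x_1(t-\tau)=f_1(t),\qquad x_{i+1}(t-\tau)-\dot x_i(t)=f_{i+1}(t),\quad i=1,\dots,n-1.$$

Successive substitution gives

$$x_n(t)=\sum_{i=1}^nf_i^{(n-i)}\big(t+(n-i+1)\tau\big).$$

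So the solution depends on $f_1^{(n-1)}(t+n\tau)$.

The first column of $P^{-1}$ has the entries $\sigma^{l\tau}\partial^{l-1}$ for $l=1,\dots,n$. For any explicit $Q$, the $(n,1)$ entry of $U=QP^{-1}$ therefore contains $\sigma^{n\tau}\partial^{r_n+n-1}$ with coefficient $1$. Hence every determining array contains a triple $(1,n\tau,j)$ with $j\ge n-1$. Both bounds of Theorem 3.2 are attained at once.

Now let $n\ge2$, and transform the unknowns and the equations by generic constant matrices. Then every current derivative appears in every equation, so structural analysis proposes no shift and no differentiation. The solution still depends on derivatives of order $n-1$ at time $t+n\tau$.

### 4.2 Two arbitrary delays

We return to (2.2). For $\alpha<\beta$, take the array $\{(2,0,0),(1,\alpha,0),(2,\alpha,1)\}$ with $r=(0,0)$. The matrix $M$ is constant of rank $3$, and $M_v$ has rank $1$. So the array is determining and every point is regular. From (2.3) we obtain

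$$\begin{aligned}x_2(t)&=f_1(t+\alpha)-\dot f_2(t+\alpha)-h'\big(x_1(t+\alpha-\beta)\big)\,\dot x_1(t+\alpha-\beta),\\ x_1(t)&=f_2(t)+h(x_1(t-\beta))-x_2(t).\end{aligned}$$

This system is of advanced type and contains the new delay $\beta-\alpha$.

For $\alpha>\beta$, the array $\{(2,0,0),(1,\beta,0),(2,\beta,1)\}$ is determining with $r=(1,0)$. It gives

$$h'(x_1(t))\,\dot x_1(t)=f_1(t+\beta)-\dot f_2(t+\beta)-x_2(t+\beta-\alpha).$$

Here $\Delta=2h'(x_1(t))^2$, so the singular points are exactly the points where this equation degenerates.

## 5 Existence and uniqueness of solutions

Fix a determining array with largest shift $\kappa$. By Theorem 3.2, every delay-regular DDAE has one with $\kappa\le n\tau$.

Let $x^*$ be a trajectory that is regular on $[0,T]$. Cover its jets by finitely many of the neighborhoods from Lemma 2.4(3), and combine the local functions $g$ with a partition of unity in $t$. The resulting function $g$ is smooth in $t$. In its other arguments it is holomorphic on a complex ball of fixed radius around their values along $x^*$.

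The identity $w=g(z,\mathcal D)$ holds near the jets of $x^*$. Hence every trajectory $x$ that is $C^N$-close to $x^*$ on $[-\tau,T+\kappa]$ satisfies, with $f=F[x]$, the *underlying delay equation*

$$x_l^{(r_l)}(t)=g_l\Big(z[x](t),\big(f_i^{(j)}(t+\gamma)\big)_{(i,\gamma,j)\in\mathcal I}\Big),\qquad l=1,\dots,n,\quad t\in[0,T]. \tag{5.1}$$

This equation involves no future values of $x$. The difficulty is the converse. Equation (5.1) consists of only $n$ consequences of the array, and it is not clear that its solutions satisfy (1.1).

**Theorem 5.1.** *Let $T>0$ and $T\ge2\kappa$, and let $x^*$ be a trajectory that is regular on $[0,T+\kappa]$. For every $k\ge1$ there are $\ell\in\mathbb N$ and $\eta>0$ with the following property. Let $\tilde x$ be a trajectory and $f$ a smooth function with*

$$\|\tilde x-x^*\|_{C^\ell[-\tau,T+2\kappa]}+\|f-F[x^*]\|_{C^\ell[0,T+\kappa]}<\eta.$$

*Suppose that $f-F[\tilde x]$ vanishes with all derivatives on $[0,2\kappa]$, and put $\varphi=\tilde x|_{[-\tau,0]}$. Then (5.1), (1.2) has a smooth solution $x$ on $[-\tau,T]$, and:*

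1. *$F[x]=f$ on $[0,T]$, and $x=\tilde x$ on $[-\tau,\kappa]$.*
2. *The map $(\varphi,f)\mapsto x$ is Lipschitz from $C^\ell$ to $C^k$.*
3. *Every solution of (1.1), (1.2) on $[0,T+\kappa]$ that is sufficiently close to $x^*$ in $C^N$ equals $x$ on $[-\tau,T]$.*

The hypothesis on $\tilde x$ says that the problem is solvable on the initial interval $[0,2\kappa]$. The theorem shows that no further condition on the data appears later. Corollary 5.6 makes the initial condition explicit. The margin $\kappa$ in statement 3 cannot be dropped in general, as Section 4.1 shows.

Uniqueness also holds without any closeness assumption.

**Theorem 5.2.** *Let $x$ and $y$ be trajectories that are regular on $[0,T]$. If $x=y$ on $[-\tau,\kappa]$ and $F[x]=F[y]$ on $[0,T+\kappa]$, then $x=y$ on $[-\tau,T]$.*

We prepare the proof of Theorem 5.1 with two lemmas. The first solves (5.1), and the second solves the linearized DDAE. Call $(\varphi,f)$ *compatible* if (5.1) and all its time derivatives hold at $t=0$ when the derivatives of $x$ are taken from $\varphi$.

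**Lemma 5.3.** *For every $k$ there is $\ell$ such that (5.1), (1.2) has a unique smooth solution near $x^*$ for all compatible, possibly complex, data in a $C^\ell$-neighborhood of $(x^*|_{[-\tau,0]},F[x^*])$. The solution map is Lipschitz from $C^\ell$ to $C^k$, and it is holomorphic along affine families of compatible data.*

*Proof.* Divide $[0,T]$ into finitely many steps that are shorter than every delay in (5.1). On each step, (5.1) is an ordinary differential equation for the $x_l^{(j)}$ with $j<r_l$, together with explicit formulas for the components with $r_l=0$. Its right-hand side contains finitely many derivatives of $f$ and of the part of $x$ already computed.

The standard theorems on dependence on parameters give all assertions on one step, at the cost of a fixed number of derivatives. Induction over the steps gives them on $[0,T]$. The solution is smooth at $0$ by compatibility. It is smooth at each later node because the equation holds on both sides of that node. ∎

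The next lemma contains the central point. For a square analytic system, the left inverse of $P$ provided by the array is also a right inverse.

**Lemma 5.4.** *Let $x$ be a trajectory that is regular on $[0,b]$, where $b>0$. Let $\rho\colon\mathbb R\to\mathbb R^n$ be smooth and zero on $(-\infty,\kappa]$. Then there is a smooth, compactly supported $y$ that is zero on $(-\infty,0]$ and satisfies $Py=\rho$ on $(-\infty,b]$, where $P$ acts along $x$.*

*Proof.* Take $U$ and $Q$ from Lemma 2.4(1). Their coefficients are smooth along $x$ on $[0,b]$. Solve

$$Qy=U\rho\ \text{ on }[0,b],\qquad y=0\ \text{ on }(-\infty,0]$$

by the method of steps. The solution is smooth, because $U\rho$ vanishes to infinite order at $0$. Extend it beyond $b$ with compact support. We show that the residual $R=Py-\rho$ vanishes on $(-\infty,b]$.

*Step 1: a homogeneous equation for $R$.* The operators $\widetilde U=\Delta U$ and $\widetilde Q=\Delta Q$ have coefficients in $\mathcal A$, so they act along $x$ at all times. We have

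$$\widetilde UR=\widetilde Qy-\widetilde U\rho.$$

This is zero on $[0,b]$ by construction. For $t<0$, the first term involves $y$ at times at most $t$, and the second involves $\rho$ at times at most $t+\kappa$. Both vanish. Hence $\widetilde UR=0$ on $(-\infty,b]$.

The matrix $\widetilde U=\widetilde QP^{-1}$ is invertible over $\mathbb F$. Clearing denominators in each row of its inverse gives

$$V\widetilde U=L=\operatorname{diag}(L_1,\dots,L_n),\qquad L_i\ne0,$$

where $V$ and $L$ have coefficients in $\mathcal A$. After multiplying the rows by shifts, we may assume that $\deg L_i=0$. Then $V=LP\widetilde Q^{-1}$ has degree at most $0$ by Lemma 2.4(2). Since $V$ does not look ahead,

$$L_iR_i=0\quad\text{on }[0,b],\qquad i=1,\dots,n. \tag{5.2}$$

Let $\delta_i\in\mathcal A\setminus\{0\}$ be the leading coefficient of the part of $L_i$ with shift $0$, and put $\delta=\delta_1\cdots\delta_n$. Equation (5.2) would force $R=0$ if $\delta[x]$ had no zeros. The remaining steps deal with the zeros.

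The construction of $R$ on $[0,b]$ and the derivation of (5.2) involve $x$ only on a fixed compact interval $J$. They use only finitely many derivatives of $\rho$, say $m_0$. The linear map $\rho\mapsto R$ is continuous from $C^{m_0}[0,b+\kappa]$ to $C[0,b]$.

*Step 2: polynomial trajectories.* Suppose that $x$ is a polynomial on $J$ and that $\delta[x]$ is not identically zero on $[0,b]$. Then $\delta[x]$ has finitely many zeros there. Take

$$\rho(t)=(t-c)_+^m\,a,\qquad a\in\mathbb R^n,\quad m>m_0,\quad c>\kappa,$$

where $c+\Gamma$ contains none of these zeros. This excludes only countably many $c$.

All coefficients are now analytic in $t$. By the method of steps, $y$ and $R$ are analytic on $(-\infty,b)$ outside a finite subset of $c+\Gamma$. They vanish for $t<c-\kappa$.

Suppose that $R_i$ is not identically zero on $(-\infty,b)$, and let $c'\in(0,b)$ be the infimum of its support. Then $R_i$ is not analytic at $c'$. Hence $c'\in c+\Gamma$, and $\delta_i[x](c')\ne0$. Near $c'$ the delayed terms in (5.2) vanish. So $R_i$ solves a homogeneous linear differential equation with nonzero leading coefficient near $c'$, and it is zero to the left of $c'$. It therefore vanishes near $c'$, a contradiction.

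Thus $R=0$ for these $\rho$, and by continuity for all $c\ge\kappa$. A general $\rho$ satisfies

$$\rho(t)=\frac1{m!}\int_\kappa^{b+\kappa}(t-c)_+^m\,\rho^{(m+1)}(c)\,dc,\qquad t\le b+\kappa.$$

By linearity and continuity, $R=0$ for every admissible $\rho$.

*Step 3: general trajectories.* Approximate $x$ in $C^\infty(J)$ by polynomials. Close approximations take values in $D$ and are regular on $[0,b]$. The zero set of $\delta$ is nowhere dense. So after a small correction by Hermite interpolation, $\delta$ does not vanish identically along the approximations on $[0,b]$. For fixed $\rho$, the residual depends continuously on $x\in C^\infty(J)$. Hence Step 2 gives $R=0$. ∎

We can now prove the existence theorem.

*Proof of Theorem 5.1.* Put $b=T+\kappa$ and $\varepsilon=f-F[\tilde x]$ on $[0,b]$. Extend $\varepsilon$ by zero to $t<0$ and smoothly beyond $b$. Define

$$f_\lambda=F[\tilde x]+\lambda\varepsilon.$$

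For suitable $\ell$ and $\eta$, the trajectory $\tilde x$ is regular on $[0,b]$ and solves (5.1) with inhomogeneity $f_0$. Since $\varepsilon$ vanishes to infinite order on $[0,2\kappa]$, the data $(\varphi,f_\lambda)$ are compatible. After decreasing $\eta$, Lemma 5.3 applies to all complex $\lambda$ with $|\lambda|<2$. It gives solutions $x_\lambda$ of (5.1) that depend holomorphically on $\lambda$.

On $[0,\kappa]$, equation (5.1) uses the inhomogeneity only on $[0,2\kappa]$. Therefore

$$x_\lambda=\tilde x\quad\text{on }[-\tau,\kappa]. \tag{5.3}$$

Set $x=x_1$. Statements 2 and 3 follow from Lemma 5.3. It remains to prove that $F[x_\lambda]=f_\lambda$ on $[0,T]$. For fixed $t$, the difference is real analytic in $\lambda\in(-2,2)$. So it suffices to show that it is $O(\lambda^{m+1})$ for every $m$.

We construct smooth, compactly supported functions $y_1,y_2,\dots$ that vanish on $(-\infty,\kappa]$, such that

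$$\xi^m_\lambda=\tilde x+\lambda y_1+\dots+\lambda^my_m$$

satisfies

$$F[\xi^m_\lambda]-f_\lambda=O(\lambda^{m+1})\quad\text{on }(-\infty,b], \tag{5.4}$$

with all derivatives in $t$. For $m=0$ this is clear.

Suppose that $y_1,\dots,y_{m-1}$ have been found. Let $-\rho$ be the coefficient of $\lambda^m$ in the Taylor expansion of $F[\xi^{m-1}_\lambda]-f_\lambda$. Since $F$ does not look ahead, $\rho$ vanishes on $(-\infty,\kappa]$. Lemma 5.4, applied along $\tilde x$, gives $y_m$ with $Py_m=\rho$ on $(-\infty,b]$. This proves (5.4).

So far we know only that $y_m$ vanishes on $(-\infty,0]$. To continue the induction, we need it to vanish up to $\kappa$. For small real $\lambda$, the trajectory $\xi^m_\lambda$ has history $\varphi$ and solves (5.1) with inhomogeneity $F[\xi^m_\lambda]$. Equation (5.1) uses the inhomogeneity only on $[0,b]$. Hence (5.4) and the Lipschitz estimate of Lemma 5.3 give

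$$\xi^m_\lambda-x_\lambda=O(\lambda^{m+1})\quad\text{in }C^1[-\tau,T]. \tag{5.5}$$

On $[-\tau,\kappa]$, the left-hand side equals $\lambda^my_m$ by (5.3). Thus $y_m=0$ there, and the induction is complete.

Finally, (5.4) and (5.5) imply that $F[x_\lambda]-f_\lambda=O(\lambda^{m+1})$ on $[0,T]$ for every $m$. ∎

For global uniqueness we have to exclude that two solutions follow different local branches of $g$. This is done by analytic continuation.

*Proof of Theorem 5.2.* By Lemma 2.4(3), the map $\Theta$ sends a small neighborhood of each regular point $p$ onto an analytic submanifold, whose dimension does not depend on $p$. Let $\mathcal N(p)$ be the germ of this manifold at $\Theta(p)$. It is contained in a graph $w=g(z,\mathcal D)$.

Write $p_x(t)$ and $p_y(t)$ for the jets of $x$ and $y$. Let $E$ be the set of $c\in[0,T]$ such that $x=y$ on $[-\tau,c]$ and $\mathcal N(p_x(t))=\mathcal N(p_y(t))$ for $0\le t\le c$. Then $0\in E$, because $p_x(0)=p_y(0)$.

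Let $c=\sup E$. We have $x=y$ on $[-\tau,c]$, and hence $\Theta(p_x(t))=\Theta(p_y(t))$ for $0\le t\le c$. Choose manifolds $N_x$ and $N_y$ that represent the two germs at time $c$. For $t$ near $c$, they also represent the germs at time $t$.

If $c>0$, then $N_x$ and $N_y$ coincide near the points $\Theta(p_x(t))$ for $t<c$ close to $c$. So the local analytic equations of $N_y$ vanish on a nonempty open subset of a connected piece of $N_x$ through $\Theta(p_x(c))$. By the identity theorem, they vanish on this whole piece. The dimensions are equal, so the germs at time $c$ agree. Thus $c\in E$.

If $c<T$, then $x$ and $y$ satisfy the same equation (5.1) immediately to the right of $c$, with the same past and the same inhomogeneity. They agree there by uniqueness for ordinary differential equations, and so do the germs. This contradicts the definition of $c$. Hence $c=T$. ∎

The next result requires no reference trajectory on the extended interval. Let $f$ be smooth on $[0,\infty)$. Call a trajectory $x$ a *regular solution on $[0,T]$* if $F[x]-f$ vanishes with all derivatives on $[0,T]$ and $x$ is regular on $[0,T+\kappa]$.

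**Corollary 5.5.** *Let $x$ be a regular solution on $[0,T]$, where $T\ge2\kappa$. Then there are $T'>T$ and a regular solution on $[0,T']$ that agrees with $x$ on $[-\tau,T-\kappa]$.*

*Proof.* By continuity, $x$ is regular on $[0,T_1+\kappa]$ for some $T_1>T$. Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put

$$f^s=F[x]+\chi\big((t-T)/s\big)\,(f-F[x]).$$

Since $f-F[x]$ vanishes to infinite order on $[0,T]$, we have $f^s\to F[x]$ in every $C^\ell[0,T_1+\kappa]$ as $s\downarrow0$.

Apply Theorem 5.1 on $[0,T_1]$ with $x^*=\tilde x=x$ and $k=\max(N,1)$. It gives solutions $x^s$ for the inhomogeneities $f^s$, and $x^s\to x$ in $C^k$. By (5.1), they agree with $x$ on $[-\tau,T-\kappa]$. Join $x^s$ to $x$ with a fixed cutoff function on $[(T+T_1)/2,T_1]$. For small $s$, the result is a regular solution on $[0,T+s]$. ∎

By Theorem 5.2, all such prolongations of a given initial segment agree, except on the last $\kappa$ time units of the shorter one.

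If regularity extends backward in time, then consistency can be checked directly on the data.

**Corollary 5.6.** *Let $x^*$ be regular on $[-2\kappa,T+\kappa]$, where $T>0$, and construct $g$ on $[-2\kappa,T]$. Let $\tilde\varphi$ be a trajectory that extends $\varphi$. Assume that $\tilde\varphi$ and $f$ are sufficiently close to $x^*$ and $F[x^*]$ in the norms of Theorem 5.1, with initial time $-2\kappa$. Define $\hat f=F[\tilde\varphi]$ for $t<0$ and $\hat f=f$ for $t\ge0$. Consider the conditions:*

- *$\hat f$ is smooth at $0$;*
- *$\tilde\varphi$ satisfies (5.1) with inhomogeneity $\hat f$ on $[-\kappa,0]$.*

*They are sufficient for (1.1), (1.2) to have a solution on $[0,T]$. They are necessary for a solution on $[0,\kappa]$, or on a longer interval, that has positive length and is close to $x^*$.*

*Proof.* Assume the conditions, and apply Theorem 5.1 with initial time $-2\kappa$ and $\tilde x=\tilde\varphi$. We obtain $x$ with $F[x]=\hat f$ on $[-2\kappa,T]$ and $x=\tilde\varphi$ on $[-2\kappa-\tau,-\kappa]$. Both functions solve (5.1) on $[-\kappa,0]$, so they agree up to time $0$.

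Conversely, join a solution to $\tilde\varphi$ at time $0$. The result is a smooth function close to $x^*$ that solves the DDAE with inhomogeneity $\hat f$. Hence $\hat f$ is smooth, and (5.1) holds on $[-\kappa,0]$. ∎

**Remark 5.7.** On a bounded interval, finitely many derivatives and matching conditions suffice. Suppose that $\tilde x\in C^{\ell+1}$ and $f\in C^\ell$ satisfy the smallness condition of Theorem 5.1, and that $\varepsilon=f-F[\tilde x]$ vanishes up to order $\ell$ on $[0,2\kappa]$. Approximate $\tilde x$ by smooth functions, and $\varepsilon$ by smooth functions that vanish for $t\le2\kappa$. By statement 2 of the theorem, the corresponding solutions converge in $C^k$ to a solution of (1.1), (1.2). ◇

We close with an example showing that regularity cannot be replaced by a condition on the linearization along the solution alone.

**Example 5.8.** Consider

$$x_1(t-1)=x_1(t)x_2(t),\qquad x_2(t-1)=x_2(t)\big(x_1(t)+x_2(t)\big),\qquad\varphi=0.$$

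The linearization along the zero solution is $y(t-1)=f(t)$, which determines $y$ uniquely. For $\theta\in(0,1)$ and $a>0$, put

$$u_0(\theta)=-a\,e^{-1/(\theta(1-\theta))},\qquad u_k=-\sqrt{-u_{k-1}/k}\quad(k\ge1).$$

All $u_k$ vanish to infinite order at $0$ and $1$. Substitution shows that

$$x(k+\theta)=\big(u_k(\theta),\,-k\,u_k(\theta)\big),\qquad k\ge0,$$

is a smooth solution on $[0,\infty)$. As $a\to0$, it tends to zero with all derivatives on every bounded interval. So the zero solution is not locally unique. ○

## 6 Summary

For a square analytic DDAE with arbitrary constant delays, one rank condition separates generic unsolvability from the existence of an explicit reformulation. The reformulation needs at most $n-1$ differentiations and shifts of at most $n\tau$, and neither bound can be improved (Theorem 3.2, Section 4.1). Algorithm 1 finds it together with the optimal shift of each equation. Away from the singular set, the reformulation solves the original problem for consistent data near any regular trajectory. Regular solutions are unique and can be prolonged (Theorems 5.1 and 5.2, Corollary 5.5).

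Unlike structural analysis, the method requires rank decisions, and it does not minimize the number of differentiations for an individual system. Solutions whose low-order derivatives jump, and the passage of solutions through singular points, are not covered.
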